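\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\def\R{\mathbb{R}}
\def\la{\lambda}
\def\VE{\mu_{VE}}
\def\EP{\mu_{EP}}
\def\PV{\mu_{PV}}
\def\ftf{facet-to-facet}
\def\conv{\operatorname{conv}}
\def\eop{\hfill$\square$\medskip}

\begin{document}
\begin{center}
{\Large\textbf{The range of the cyclic parameters\\ of spatial tessellations}}\\[2mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Three mean adjacencies, the cyclic parameters, govern the primitive elements of a stationary tessellation of $\R^3$ by convex polyhedra. Cowan and Weiss confined them to a certain region. We determine their true range, up to its boundary, both for \ftf\ tessellations and for all others. One further constraint is necessary, and every point strictly inside the reduced region belongs to an ergodic tessellation. The constraint also cuts down the region allowed for the interior parameters. Our examples include periodic \ftf\ tilings of arbitrarily large fatness, which answers a question of Ziegler.
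\end{abstract}

\section*{1. Introduction}

We study stationary random tessellations of $\R^3$ whose cells are bounded convex polyhedra, using the terminology of Cowan and Weiss \cite{cw,wc}.

\textbf{The parameters:} The primitive elements are the vertices, edges, plates and cells, forming classes $V,E,P,Z$. A plate is a two-dimensional intersection of two cells. The faces of a single cell are its apices, ridges and facets. Class $X$ has intensity $\la_X$, and $\mu_{XY}$ is the mean number of members of $Y$ adjacent to its typical member. The \emph{cyclic parameters} are $\VE$, $\EP$ and $\PV$. We make the usual assumptions that $\EP$ is finite and that the expected number of primitive elements meeting a bounded set is finite. By Table 1 of \cite{cw},
\begin{equation}\label{id}
\begin{gathered}
2\la_E=\la_V\VE,\qquad \la_*:=\la_E-\la_V=\la_P-\la_Z,\\
\la_E\EP=\la_P\PV=\la_V\mu_{VP}=\la_V\mu_{VZ}+2\la_*.
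\end{gathered}
\end{equation}

An edge whose interior lies in the interior of a facet is a \emph{$\pi$-edge}, and a vertex in the interior of a facet is a \emph{hemi-vertex}. Their proportions are $\xi$ and $\kappa$. The mean numbers of ridges and of plate-sides having the typical vertex in their interior are $\psi$ and $\tau$. These four \emph{interior parameters} vanish in the \ftf\ case.

\textbf{Earlier work:} Put
\[
M=\min\{\VE\EP,\ 6(\VE-2)\}.
\]
Theorem 1 of \cite{cw} gives $\VE\ge4$, $\EP\ge3$ and
\[
3\VE\EP/M\le\PV<\VE\EP/(\VE-2).
\]
It adds $\EP\le6(1-2/\VE)$ for \ftf\ tessellations, and further bounds on the interior parameters. It does not say which of the permitted values occur. Remark 3 of that paper asks which pairs $(\VE,\EP)$ occur without mixtures of models. Further non \ftf\ examples are analysed in \cite{nwc}.

The \ftf\ problem has a counterpart for convex $4$-polytopes. Their known linear flag-vector inequalities define a cone with seven extreme rays (Bayer \cite{bay}). One of the inequalities is Kalai's $g_2\ge0$ \cite{kal}, which extends Barnette's lower bound theorem \cite{bar}. Kalai's proof uses convexity in $\R^4$, and the inequality is listed as open for cellular $3$-spheres in \cite{z1}. Five of the seven rays are known to be approached by polytopes \cite{bay,pw}.

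The other two rays require unbounded \emph{fatness}, which for a tessellation is the ratio $(\la_E+\la_P)/(\la_V+\la_Z)$. Ziegler asked whether fatness is bounded for normal \ftf\ tilings of $\R^3$ (\cite[Section 7]{z1}; see also \cite{z3}). It is unbounded for cellular spheres \cite{ekz}. With convex cells, the largest values that we have found in the literature approach $9$ \cite{z2}.

\textbf{Our findings:} We write $t^+=\max(t,0)$.

\medskip
{\sc Theorem 1: Main result.} \emph{Every stationary tessellation satisfies}
\begin{equation}\label{main}
4\le\VE;\qquad 3\le\EP;\qquad
\frac{3\VE\EP}{M-(8-\VE)^+}\le\PV<\frac{\VE\EP}{\VE-2}.
\end{equation}

\emph{\underline{Facet-to-facet case}: Here one also has}
\begin{equation}\label{curve}
\EP\le6(1-2/\VE).
\end{equation}
\emph{Every triple satisfying (\ref{main}) and (\ref{curve}) strictly belongs to an ergodic \ftf\ tessellation.}

\emph{\underline{Non \ftf\ case}: Every triple satisfying (\ref{main}) strictly belongs to an ergodic tessellation which is not \ftf.}

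\emph{In both cases the tessellation can be taken periodic if the triple is rational. Finally, the interior parameters of every stationary tessellation obey}
\begin{equation}\label{interior}
(2\tau-\psi-\kappa)^+\le\frac{\VE}{2}\Bigl[1+\EP\Bigl(1-\frac3{\PV}\Bigr)\Bigr]-4.
\end{equation}

The lower bound for $\PV$ improves on \cite{cw} whenever $\VE<8$. At $(\VE,\EP)=(4,3)$ it rises from $3$ to $\frac92$. The existence statements show that nothing more can be removed from the region except boundary points. They also answer Ziegler's question.

\medskip
{\sc Corollary 1:} \emph{Every stationary tessellation has fatness at least $\frac52$. Every rational number above $\frac52$ is the fatness of a periodic, hence normal, \ftf\ tiling.}

\medskip
\textbf{Our strategy:} The constraints become linear in the coordinates
\[
x=\frac{\la_V}{\la_*}=\frac2{\VE-2},\qquad y=\frac{\la_Z}{\la_*},\qquad w=\frac{\la_E\EP}{\la_*},
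\]
for which $\EP=w/(1+x)$ and $\PV=w/(1+y)$. Namely, (\ref{main}) says that $x,y>0$ and
\begin{equation}\label{lin}
3+3\max\{x,\ y,\ x+y-\tfrac13\}\le\min\{w,6\},
\end{equation}
while (\ref{curve}) says that $w\le6$. Only the term $x+y-\frac13$ is absent from \cite{cw}. Let $\mathcal R$ be the polyhedron given by $x,y\ge0$ and (\ref{lin}). It has the six corners
\begin{equation}\label{corners}
(\tfrac13,1,6),\quad(1,\tfrac13,6),\quad(0,1,6),\quad(1,0,6),\quad(\tfrac13,\tfrac13,4),\quad(0,0,3),
\end{equation}
and is unbounded only in the direction of increasing $w$. Its part with $w\le6$ is the convex hull of these corners and $(0,0,6)$. This part is a cross-section of Bayer's cone.

Section 2 approaches the first five corners and the unbounded direction. Section 3 proves the constraints. Section 4 approaches $(0,0,3)$ and $(0,0,6)$, and Section 5 combines the examples. Corollary 1 follows from Theorem 1 because fatness equals $1+2/(x+y)$.

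\section*{2. Examples}

A \emph{block} is a finite subdivision of a tetrahedron into convex polyhedra which leaves the faces of the tetrahedron unsubdivided. Call a tetrahedral cell \emph{free} if its faces are unsubdivided. Replacing a free cell by an affine copy of a block changes the numbers of vertices, edges, cells and edge--plate incidences by amounts $\Delta V,\Delta E,\Delta Z,\Delta I$ that depend only on the block. The \emph{vector} of the block is
\[
(\Delta V,\ \Delta Z,\ \Delta I,\ \Delta E-\Delta V).
\]
Its \emph{position} is the triple of the first three entries divided by the last.

\emph{Starring} a tetrahedron means dividing it into four from an interior point. We may suppose that each block has a free cell, by placing it in one cell of a starred tetrahedron. This changes its vector by a bounded amount. The Schlegel diagram of a $4$-polytope, based on a tetrahedral facet, is a \ftf\ block. The first three examples are of this kind.

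\begin{itemize}
\item \textbf{Example 1:} Each stacking of a $4$-simplex adds $(1,3,18,3)$ to the vector, and each truncation of a simple vertex adds $(3,1,18,3)$. Repetition gives positions tending to $(\frac13,1,6)$ and $(1,\frac13,6)$.
\item \textbf{Example 2:} Cyclic $4$-polytopes give positions tending to $(0,1,6)$. Their duals, with one vertex truncated, give $(1,0,6)$.
\item \textbf{Example 3:} For each $n\ge13$, Paffenholz and Werner \cite{pw} construct a $4$-polytope with face numbers $(n,4n-10,4n-10,n)$ whose $2$-faces are triangles and whose edges lie in three facets each. It has $6n-10$ vertex--facet incidences, so some facet has at most five vertices. Stacking on that facet creates tetrahedra at bounded cost. The positions tend to $(\frac13,\frac13,4)$.
\item \textbf{Example 4:} By repeated starring, obtain a tetrahedron in the interior of the block, and choose one of its edges $e$. Star a tetrahedron containing $e$ a further $r$ times, always inside the chosen one. Cut one of the last tetrahedra containing $e$ by $r$ planes through its ridge opposite to $e$. Now $e$ has become $r+1$ edges, each in at least $r$ plates. So $\Delta I\ge r^2$, while the other entries are $O(r)$. These blocks are not \ftf, and their directions tend to $(0,0,1,0)$.
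\end{itemize}

\section*{3. The new constraints}

Call a cell \emph{bivalent} at its boundary vertex $v$ if it contains only two of the edges at $v$. The two plates of the cell at $v$ are convex and share these edges. Hence the edges are collinear, and both plates have $v$ in the interior of a side. Let $\delta$ be the mean number of bivalent cells at the typical vertex. We shall prove that
\begin{equation}\label{key}
w-2-3x-3y\ \ge\ x\delta .
\end{equation}
With $\delta$ replaced by $0$, this is the analogue of $g_2\ge0$. Our tool is the following theorem.

\medskip
{\sc Lemma 1} (Izmestiev and Schlenker \cite{is}){\sc:} \emph{Let a convex polyhedron be triangulated with $m$ interior vertices and with $k$ vertices in the interiors of its facets. Regard the total dihedral angles $\omega_f$ around the interior edges as functions of the lengths $l_f$ of those edges, the boundary lengths being fixed. The symmetric matrix $(\partial\omega_f/\partial l_{f'})$ has a kernel of dimension $3m+k$ and exactly $m$ negative eigenvalues.}

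\medskip
Let $B$ be a cube in general position with respect to a tessellation. Triangulate each polygon in which a plate meets $B$, using exactly its corners and the tessellation vertices on its sides. Let $s$ be the number of diagonals used plus the number of edges meeting $B$. Let $n$ be the number of vertices in $B$, and $d$ the total number of bivalent cells at these vertices.

\medskip
{\sc Lemma 2:} $s\ge4n+d$.

{\sc Proof:} \emph{(i) Counting eigenvalues.} Triangulate the polygons in which cells meet $\partial B$ by diagonals. Join a centre in each of the $c$ pieces $z\cap B$ to its boundary by $n_z$ \emph{spokes}. This gives a triangulation $\mathcal T$ of $B$ with $n+c$ interior vertices and $s+\sum n_z$ interior edges. Let $q=\sum_f\dot\omega_f\dot l_f$ be the quadratic form of its matrix. By Lemma 1, $q$ has at most
\begin{equation}\label{upper}
s+\sum n_z-4(n+c)
\end{equation}
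positive eigenvalues.

Spokes of different pieces are orthogonal for $q$. On the spokes of $z\cap B$, Lemma 1 gives $n_z-4-k_z$ positive eigenvalues, where $k_z$ counts the vertices in the interiors of its facets. The sum $k=\sum k_z$ is the number of hemi-vertices in $B$. So $q$ is positive definite on a space $U$ of spoke variations with
\[
\dim U=\sum n_z-4c-k.
\]
We shall construct a space $\Phi$ of dimension at least $k+d$, with a linear map to the length variations. Its image will be $q$-orthogonal to $U$, the form will be non-negative on that image, and no non-zero element of $\Phi$ will map into $\ker q$. Then $U\oplus\Phi$ embeds, modulo $\ker q$, as a non-negative subspace. Its dimension is therefore at most (\ref{upper}), which is the assertion.

\emph{(ii) A formula for $q$.} For each vertex $v\in B$ take a continuous function $\varphi_v$ on $\R^3$ which is linear on the tangent cone at $v$ of each cell. Let $u_z(v)$ be its gradient on the cone of $z$. Deform each piece separately, moving $v$ with velocity $u_z(v)$ and fixing the centres and the points of $\partial B$. Extend $u_z$ affinely over the simplices.

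On a plate $z\cap z'$, the difference $u_z-u_{z'}$ equals $h$ times the outer unit normal of $z$, for a scalar function $h$. So the two velocities have a common tangential part $u$, and every edge of $\mathcal T$ receives a well-defined variation of length. Each piece moves within $\R^3$, so $\dot\omega$ vanishes on the spokes. This variation is therefore orthogonal to $U$. On the other interior edges,
\begin{equation}\label{omega}
\dot\omega_f=\sum_{T\supset f}\partial_\nu h .
\end{equation}
Here $T$ runs through the triangles lying in plates, and $\nu$ is the unit normal to $f$ pointing into $T$.

Orient the sides $f$ of $T$ cyclically, with unit tangents $t$, and let $D_f$ denote the increment along $f$. The vector $(\partial_\nu h)t-(\partial_th)\nu$ is a rotation of $\nabla h$, and is the same for all three sides. Since $\sum_fD_fu=0$,
\[
\sum_{f\subset T}(\partial_\nu h)(t\cdot D_fu)=\sum_{f\subset T}\frac{(D_fh)(\nu\cdot D_fu)}{l_f}.
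\]
The left sides add up to $q$, because $\dot l_f=t\cdot D_fu$. On the right, diagonals cancel and edges in $\partial B$ contribute nothing.

Let $e=[v,v']$ be an edge of the tessellation, clipped to $B$. On the unit circle perpendicular to $e$, let $H_e$ be the function given by the linear form $u_z(v')-u_z(v)$ on the sector of $z$. At the angle $\theta$ of a plate, $\nu\cdot D_eu=H_e(\theta)$ and $D_eh=H_e'(\theta-)-H_e'(\theta+)$. Between plates $H_e''=-H_e$. Integration by parts gives
\begin{equation}\label{wirt}
q=\sum_e\frac1{l_e}\int_0^{2\pi}\bigl(H_e'^{\,2}-H_e^2\bigr)\,d\theta .
\end{equation}

\emph{(iii) The space $\Phi$.} Suppose two opposite edges at $v$ lie on a line $\ell$. Call a cell a \emph{wedge} if its cone at $v$ contains the whole line. Not all cells are wedges, since $v$ is a vertex. Let $\Phi(v,\ell)$ consist of the functions $\varphi_v$ that are constant in the direction of $\ell$, vanish off the wedges, and have mean zero on the unit circle in $\ell^\perp$.

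Before the mean is restricted, a maximal run of $r$ consecutive wedges supports at least $2r-(r+1)=r-1$ independent functions. Both neighbours of a cell bivalent along $\ell$ are wedges, so such a cell is not at an end of its run. Hence $\dim\Phi(v,\ell)$ is at least the number of these bivalent cells.

At a hemi-vertex $v$, let $\eta_v$ be the outer normal coordinate on the cone that is a half-space, and zero elsewhere. Let $\Phi$ be the formal direct sum of all the spaces $\Phi(v,\ell)$ and $\R\eta_v$. Then $\dim\Phi\ge d+k$. An element with components $\varphi_{v,\ell}$ and $\beta_v\eta_v$ defines $\varphi_v$ by addition. Undefined components, including those at points of $\partial B$, are taken to be zero.

Let $e=[v,v']$ lie on $\ell$. A cell containing $e$ which is a wedge for another line, or a half-space at $v$ or $v'$, has $e$ in the interior of a facet. So if $e$ is not a $\pi$-edge, then $H_e=\varphi_{v',\ell}-\varphi_{v,\ell}$. This has mean zero. By Wirtinger's inequality its integral in (\ref{wirt}) is non-negative, and vanishes only if $H_e$ is linear.

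If $e$ is a $\pi$-edge, then $H_e$ differs from $\varphi_{v',\ell}-\varphi_{v,\ell}$ only on a half-circle, where both are linear. Subtracting a linear function does not change the integral, so we may suppose $H_e=0$ on that half. Wirtinger's inequality on the other half, with zero boundary values, again shows that the integral is non-negative. If it vanishes, $\varphi_{v',\ell}-\varphi_{v,\ell}$ is linear on both halves. Being continuous with mean zero, it is then linear.

Thus $q\ge0$ on the image of $\Phi$. If $q=0$, then $\varphi_{v',\ell}-\varphi_{v,\ell}$ is linear for every edge. Following $\ell$ until its chain of edges ends or leaves $B$, we find that each $\varphi_{v,\ell}$ is linear. It vanishes on an open set, so it is zero.

\emph{(iv) The hemi-vertices.} It remains to exclude an element of $\ker q$ arising from the terms $\beta_v\eta_v$ alone, with some $\beta_v\ne0$. Let $F_v$ be the triangulated facet having $v$ in its interior. Let $\chi_v$ be the piecewise affine function on $F_v$ equal to $1$ at $v$ and $0$ at the other vertices of $\mathcal T$. By (\ref{omega}), $\dot\omega_f=\sum_v\beta_v\sigma_v(f)$, where $\sigma_v(f)$ is the sum of $\partial_\nu\chi_v$ over the triangles of $F_v$ containing $f$.

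Choose a generic height function. Among the neighbours in $F_v$ of all vertices $v$ with $\beta_v\ne0$, let $p$ be the highest. It lies above every such $v$. Let $S$ be the set of those $v$ having $p$ as a neighbour in $F_v$. Only members of $S$ contribute to edges at $p$.

For $v\in S$, let $pvv^-$ and $pvv^+$ be the two triangles of $F_v$ on $pv$. Among the edges at $p$, the function $\sigma_v$ is supported on $pv,pv^-,pv^+$, and it is positive on the last two. Extend $\chi_v$ by zero in its plane. The jumps of its gradient around $p$ add to zero, so
\[
\sum_r\sigma_v(pr)\frac{r-p}{|r-p|}=0 .
\]
Project centrally from $p$ to a lower horizontal plane, writing $r\mapsto\hat r$. The relation becomes $\hat v=\sum_{r=v^\pm}\theta(v,r)\hat r$, with two positive weights of sum one. After positive rescaling of the unknowns and the equations, the conditions $\dot\omega_{pr}=0$ for $r\in S$ read
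\[
b_r=\sum_{v\in S}b_v\,\theta(v,r),\qquad\text{with all }b_v\ne0 .
\]
Summing absolute values over $r\in S$ forces $v^\pm\in S$ for every $v\in S$. This is impossible when $\hat v$ is an extreme point of the projection of $S$. \eop

\textbf{Proof of (\ref{key}):} A fixed cube is almost surely in general position. Clipping adds at most twelve corners to a plate. Hence $s$ is at most the number of edges meeting $B$, plus the number of vertex--plate incidences at vertices in $B$, minus three times the number of plates meeting $B$, plus twelve times the number of plates meeting $\partial B$.

Take expectations, divide by the volume and let $B$ grow. The last term disappears and the others tend to intensities \cite[Section 4.1]{sw}. Lemma 2 gives
\[
\la_E+\la_V\mu_{VP}-3\la_P\ge(4+\delta)\la_V,
\]
which is (\ref{key}) by (\ref{id}).

\medskip
{\sc Lemma 3:} $x\delta\ge w-6$ \emph{and} $\delta\ge2\tau-\psi-\kappa$.

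{\sc Proof:} By Euler's formula, a cell with $r$ plates has at most $2r-4$ boundary vertices at which it is not bivalent. So $\la_V(\mu_{VZ}-\delta)\le4\la_P-4\la_Z$, and (\ref{id}) gives the first claim.

A plate with $v$ in the interior of a side belongs to two cells, each having $v$ in the interior of a ridge or facet. Such a cell contains at most two such plates, and it is bivalent at $v$ if it contains two. Hence $2\tau\le\psi+\kappa+\delta$. \eop

Now (\ref{key}) gives $2+3x+3y\le w-(w-6)^+=\min\{w,6\}$, which is the new part of (\ref{lin}). Dividing (\ref{key}) by $x$ and using the second claim gives (\ref{interior}). The other inequalities in Theorem 1 are those of \cite{cw}.

\medskip
{\sc Remark 1:} \emph{The triangular prisms of \cite[Example 6a]{cw} have cyclic parameters $(4,\frac92,\frac{27}4)$, with $\psi=5$, $\tau=4$ and $\kappa=0$. They give equality in (\ref{interior}) and in our lower bound for $\PV$. The same cyclic parameters with $\psi=\tau=4$, $\kappa=0$ and $\xi=\frac14$ satisfy every constraint of \cite{cw}, but violate (\ref{interior}).}

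\section*{4. Facet-to-facet examples with large $\VE$ and large $\mu_{ZV}$}

\textbf{Example 5; the corner $(0,0,3)$:} We build a pile of cells, each of which retriangulates part of a polygon. The pattern was suggested by rotations in binary search trees \cite{sun,wil}, but no result from that subject is needed.

Let $\theta=(\sqrt5-1)/2$, and let $F_1=1,F_2=2,F_3=3,F_4=5,\dots$ be the Fibonacci numbers. Place the label $t$ on a circle at angle $2\pi t\theta$, for $0\le t\le n$. We use two standard facts about the continued fraction of $\theta$. First, $F_k\theta\equiv-(-\theta)^{k+1}$ modulo $1$. Second, if $k\ge2$ and $F_k\le r<F_{k+1}$, the two neighbours of $s$ among $s+1,\dots,s+r$ are $s+F_{k-1}$ and $s+F_k$. The same holds with minus signs.

For $t\ge2$, triangulate the polygon with corners $0,\dots,t$ by cutting off the corners $0,1,\dots,t-2$ in that order. Call the result $T_t$. The triangle cut off with $s$ is
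\[
\{s,\ s+F_{k-1},\ s+F_k\},\qquad\text{where }F_k\le t-s<F_{k+1}.
\]
Add to $T_t$, for each later label $s\le n$, the triangle formed by $s$ and its two neighbours among $0,\dots,s-1$. This gives a triangulation $S_t$ of the full polygon.

Fix $t\ge3$. Let $F_K\le t<F_{K+1}$ and put $q_k=t-F_k$ for $1\le k\le K$. The triangle of $s$ changes between $T_{t-1}$ and $T_t$ exactly when $t-s$ is a Fibonacci number. So the passage from $S_{t-1}$ to $S_t$ removes
\begin{equation}\label{low}
\{q_{k+1},q_k,q_{k-1}\}\quad(2\le k<K),\qquad\{q_K,q_{K-1},t\},
\end{equation}
and inserts
\begin{equation}\label{up}
\{q_{k+1},q_{k-1},t\}\quad(2\le k<K),\qquad\{q_2,q_1,t\}.
\end{equation}

Lift the labels vertically, each above all planes through three earlier ones. Let $C_t$ be the convex hull of the lifted points $q_K,\dots,q_1,t$, and build it by adding them in this order. Each new point preserves the existing lower facets and adds one, formed with its two neighbours on the circle. It destroys all the upper facets.

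By the first fact, $q_1,q_2,\dots$ approach $t$ from alternate sides. So the neighbours of $q_{k-1}$ at its insertion are $q_k$ and $q_{k+1}$, and those of $t$ are $q_{K-1}$ and $q_K$. The lower facets of $C_t$ are therefore (\ref{low}). Its upper facets form the fan from $t$, which is (\ref{up}). Thus $C_t$ is exactly the region between the lifted surfaces $S_{t-1}$ and $S_t$, and $C_3,\dots,C_n$ fit facet-to-facet.

Join $S_2$ to a point far below and $S_n$ to a point far above. The union is a convex polyhedron $Q$ with $2n+2$ triangular facets. Enclose it in a tetrahedron $Q'$ and subdivide the shell by projecting the upper faces of $\conv(Q\times\{1\}\cup Q'\times\{0\})$, as in \cite{gp}. Each new face is spanned by a face of $Q$ and a face of $Q'$. So there are $O(n)$ new faces, and the new plates have at most four sides.

The resulting block has $O(n)$ vertices and cells. As $C_t$ has $2K-2$ facets, the number of plates is of order $n\log n$, and all but $O(n)$ of them are triangles. The positions tend to $(0,0,3)$.

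\medskip
\textbf{The corner $(0,0,6)$:} Now the cells must be almost simple, so we need many non-triangular plates and must keep them planar. We repeatedly stack affine copies of a configuration. Ziegler's polytopes \cite{z2} are also built from repeated copies, with a different gluing.

A \emph{complex} is a finite family of convex polytopes, any two of which meet in a common face or not at all. Gaps will be filled by the following lemma; compare the quantitative results of Bern \cite{bern}.

\medskip
{\sc Lemma 4:} \emph{There is an increasing function $F$ with this property. Let a complex $\mathcal K$ of polygons, with $b$ faces in all, bound a compact region $\Omega$. Then $\Omega$ can be divided into tetrahedra and pyramids over polygons of $\mathcal K$, forming a complex with $\mathcal K$, whose face counts add up to at most $F(b)$.}

{\sc Proof:} Erect a low pyramid inside $\Omega$ on each polygon. Around each edge of $\mathcal K$, fill the remaining angular gaps in $\Omega$ with thin tetrahedra containing the whole edge, at most three for each gap. Their other two apices are taken close to the midpoint of the edge. If the pyramids are low and the tetrahedra thin enough, their interiors are disjoint.

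Cut the rest of $\Omega$ by all the facet planes of these cells. This gives a convex subdivision in which no face of $\mathcal K$ is subdivided. Join the centroid of each plate, other than the polygons of $\mathcal K$, to the edges of that plate. Then cone the boundary of each cell from its centroid. The number of planes involved, and hence the number of faces, is bounded in terms of $b$. \eop

Use coordinates $(X,Y,H)$. We consider complexes of \emph{main cells} and \emph{fillers}, where a filler is a tetrahedron or a pyramid over a facet of a main cell. A function is \emph{admissible} if it is continuous and affine on each cell. An admissible function on the main cells extends to the fillers, with arbitrary values at the remaining vertices.

\medskip
{\sc Definition 1:} \emph{A comb of width $m$ is such a complex $G$ in $\{H\ge0\}$, together with admissible functions $f$ and $g$, satisfying the following conditions.}
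\begin{itemize}
\item[(C1)] \emph{$G$ meets $\{H=0\}$ only in vertices, called tips. Their $X$-coordinates are distinct, and so are their $Y$-coordinates. Each main cell has exactly one tip, and fillers have none.}
\item[(C2)] \emph{Each tip lies in $4m$ cells. Their cones are spanned by $\alpha,\gamma_{t-1},\gamma_t$ and by $\beta,\gamma_{t-1},\gamma_t$, for $1\le t\le2m$. These vectors depend on the tip and have $H$-coordinate $1$.}
\item[(C3)] \emph{$X(\gamma_0)<\dots<X(\gamma_{2m})<X(\alpha)$. For odd $t$ the numbers $Y(\gamma_t)$ are distinct, and $Y(\beta)<Y(\gamma_t)<Y(\gamma_{t\pm1})<Y(\alpha)$.}
\item[(C4)] \emph{$\alpha-\beta=(0,A,0)$ and, for odd $t$, $\gamma_{t+1}-\gamma_{t-1}=(A',0,0)$. The constants $A,A'>0$ are the same at all tips.}
\item[(C5)] \emph{$f$ and $g$ vanish at the tips. There $f$ has derivative $1$ along $\alpha,\beta$ and $0$ along every $\gamma_t$. The function $g$ has derivative $1$ along $\gamma_t$ for even $t$, and $0$ along the other vectors.}
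\end{itemize}
A comb $G_0$ of width $1$ consists of four tetrahedra with a tip at the origin and with the other vertices
\[
\gamma_0=(0,0,1),\quad\gamma_1=(1,-1,1),\quad\gamma_2=(2,0,1),\quad\alpha=(3,9,1),\quad\beta=(3,-9,1).
\]
Let $N(G)$ be the number of main cells and $b(G)$ the number of boundary faces. Let $n(G)$ be the number of vertices of main cells plus the sum of the face counts of the fillers.

\medskip
{\sc Lemma 5:} \emph{There are a constant $C$ and a function $F_*$ with this property. For every comb $G$ and every $m'\ge1$ there is a comb $G'$ of width $m'$ whose main cells are $m'$ affine copies of each main cell of $G$, truncated at its tip. Moreover,}
\begin{equation}\label{counts}
b(G')\le C\bigl(b(G)+N(G)\bigr),\qquad
\frac{n(G')}{N(G')}\le\frac{n(G)+F_*(b(G))}{N(G)}+\frac1{m'} .
\end{equation}

{\sc Proof:} \emph{(i) Truncation.} Choose $\rho>0$ so small that the slab $0\le H\le2\rho$ contains no vertices except tips, and the parts of $G$ in this slab at different tips have disjoint $X$-ranges. At a tip $o$ put $p_t=o+\rho\gamma_t$. By (C1) and (C3) we may also arrange that all the points $p_t$ with $t$ odd have distinct $X$-coordinates and distinct $Y$-coordinates.

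For a small $\eta\in(0,\rho)$ put
\[
a=o+(\rho+\eta)\alpha,\qquad b=o+(\rho+\eta)\beta.
\]
Cut the tip off each main cell along the triangle $ap_{t-1}p_t$ or $bp_{t-1}p_t$. Call these the \emph{cut triangles}, and call the truncated complex $G^-$. Replace $H$ by $H-\rho$, so that $p_t$ has height $0$ and $a,b$ have height $\eta$. The shear
\[
S(X,Y,H)=(X,\ Y+cH,\ H),\qquad c=(\rho+\eta)A/\eta>A,
\]
fixes each $p_t$ and sends $b$ to $a$. By (C4) this holds at all tips simultaneously.

\emph{(ii) A container.} We enclose $G^-$ in a region
\[
W=\{(X,Y,H):\ (X,H)\in D,\ |Y-\sigma(X,H)|\le cH/2\}
\]
so that $G^-\cap\partial W$ is the union of the cut triangles. Here $D$ is a large triangle with its base on $H=0$, and $\sigma$ is piecewise affine.

At a tip, define
\[
\Theta_t=\conv(a,b,p_{t-1},p_t),\qquad K_t=\conv(a,b,p_t)+\operatorname{cone}(\alpha,\beta,\gamma_t).
\]
The line $\gamma_{t-1}\gamma_t$ separates $\alpha$ from $\beta$, by (C2). So (C3) places $\gamma_t$ inside the triangle $\alpha\beta\gamma_{t-1}$. Hence $p_t$ is beyond only the facet $abp_{t-1}$ of $K_{t-1}$, and $\Theta_t\cup K_{t-1}$ is convex. This set contains $K_t$ and both truncated cones with index $t$. By induction, all the truncated cones lie in $K_0\cup\Theta_1\cup\dots\cup\Theta_{2m}$.

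Project these sets to the $(X,H)$-plane. The $\Theta_t$ give a fan of triangles with a common corner under $a$. The part of $K_0$ with $H\le\rho$ gives a quadrilateral adjoining the fan along the image of $p_0a$. On the fan and the quadrilateral, let $\sigma$ be the midpoint of the $Y$-interval lying over the point.

For $\Theta_t$ this interval has length exactly $cH$, and its ends lie on the cut triangles. For $K_0$ its length is an affine function, equal to $cH$ on $p_0a$, with derivatives $0$ along $\gamma_0$ and $A<c$ along $\alpha$. So it is less than $cH$ away from $p_0a$.

The polygons from different tips are disjoint. Extend them to a triangulation of $D$, adding only the three corners of $D$ as vertices. Give $\sigma$ values in the $Y$-range of $G$ at these corners, and interpolate. All values of $\sigma$ then lie in that range. Take $\eta$ so small that $c\rho/2$ exceeds the length of the range. Then the part of $G^-$ with $H\ge\rho$ also lies strictly inside $W$, as required.

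The boundary of $W$ consists of two triangulated graphs and two lateral triangles. The gap between $G^-$ and $\partial W$ is bounded by their plates other than the cut triangles. These form a complex with $O(b(G))$ faces, since every tip is a boundary vertex of $G$. Fill the gap by Lemma 4. Every non-triangular plate of $G^-$ is a facet of a main cell, so the new cells are fillers. None of them contains a point $p_t$ with $0<t<2m$.

\emph{(iii) Stacking.} The shear maps the lower graph of $W$ onto the upper graph, triangle by triangle. So $SW,S^2W,\dots,S^{m'}W$ form a complex. Join its $2m'$ lateral triangles to a point that projects beyond the top corner of $D$, on the outer side of both sloping sides. The boundary now consists of two graphs and four triangles. This gives the first bound in (\ref{counts}).

Each copy of $W$ contributes the old fillers, the gap fillers and two tetrahedra. Its main vertices are the old ones other than tips, two further vertices per tip, and the points $p_t$. The latter are shared by all copies and number at most $N(G)$. This gives the second bound.

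\emph{(iv) Restoring the comb.} Extend $f$ and $g$ by zero at the new vertices of fillers, except that $g=1$ at the two base corners of $W$. Use the same functions on every copy of $W$. They agree on the interfaces, because $f(a)=f(b)=\rho+\eta$ and $g(a)=g(b)=0$.

On $G^-$ the admissible function
\[
\la=H-\frac{\eta}{\rho+\eta}\,f
\]
vanishes on every cut triangle. Extend it by zero at the new vertices. It then vanishes on both graphs. So there is an admissible function $\Lambda$ equal to $j$ times the copy of $\la$ on $S^jW$. Apply the map
\[
(X,Y,H)\longmapsto(X+\varepsilon\Lambda,\ Y,\ H+\varepsilon g).
\]
It is affine on each cell, and injective for small $\varepsilon>0$ since $\Lambda$ and $g$ are Lipschitz. It fixes $p_t$ for odd $t$ and raises $p_t$ by $\varepsilon\rho$ for even $t$. It also raises the base corners. Thus the points $p_t$ with $t$ odd are the new tips, and (C1) holds.

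The edges at such a tip lead to $p_{t\pm1}$, to the points $S^ja$, and along the copies of $\gamma_t$. Normalised to have height $1$, their directions are
\begin{align*}
\alpha'&=(0,0,1)+(\gamma_{t+1}-\gamma_t)/\varepsilon,&
\beta'&=(0,0,1)+(\gamma_{t-1}-\gamma_t)/\varepsilon,\\
\gamma'_{2j}&=(S^ja-p_t)/\eta\quad(0\le j\le m'),&
\gamma'_{2j-1}&=S^j\gamma_t+(\varepsilon j,0,0)\quad(1\le j\le m').
\end{align*}
These satisfy (C2). We check (C3) and (C4) with $X$ and $Y$ exchanged. First,
\[
\alpha'-\beta'=(A'/\varepsilon,0,0),\qquad\gamma'_{2j}-\gamma'_{2j-2}=(0,c,0),
\]
which is (C4). Next,
\[
\gamma'_{2j}-S^j\gamma_t=\frac{\rho+\eta}{\eta}(\alpha-\gamma_t),\qquad
\gamma'_{2j-2}-S^j\gamma_t=\frac{\rho+\eta}{\eta}(\beta-\gamma_t).
\]
By the old (C3), $Y(\gamma'_i)$ increases with $i$. For small $\varepsilon$, the numbers $X(\gamma'_{2j-1})$ are distinct and smaller than the common value $X(\gamma'_{2j})$. As $\varepsilon\to0$, we have $Y(\alpha')\to\infty$, $X(\alpha')\to\infty$ and $X(\beta')\to-\infty$. So (C3) holds for small $\varepsilon$.

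Finally, $f'=\varepsilon g$ and $g'=\eta f/(\rho+\eta)$ satisfy (C5). Exchanging $X$ and $Y$ gives $G'$. \eop

\textbf{Example 6; the corner $(0,0,6)$:} Starting from $G_0$, apply Lemma 5 repeatedly to obtain combs $G_k$ of widths $m_k$. Write $N_k=N(G_k)$ and $b_k=b(G_k)$. The bound for $b_k$ in (\ref{counts}) does not involve $m_k$, whereas $N_k=m_kN_{k-1}$. We can therefore choose each $m_k\ge2^k$ so large that
\[
F_*(b_k)\le2^{-k}N_k,\qquad F(b_k+14)\le N_k.
\]
By (\ref{counts}), $n(G_k)=O(N_k)$ uniformly in $k$. Enclose $G_k$ in a tetrahedron and fill the remaining space by Lemma 4.

Each main cell is a tetrahedron truncated $k$ times, so it has $k+4$ facets and $3k+6$ edges. The block thus has $O(N_k)$ vertices and cells, and $\frac12kN_k+O(N_k)$ plates. Every interior edge lies in as many plates as cells, so $\Delta I=3kN_k+O(N_k)$. Since $\Delta E-\Delta V$ is the increase in plates minus $\Delta Z$, the positions tend to $(0,0,6)$.

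\section*{5. Filling the region without mixtures}

We now prove the existence statements of Theorem 1. A triple satisfying the relevant inequalities strictly gives an interior point $p$ of $\mathcal R\cap\{w\le6\}$ or of $\mathcal R$.

In the first case, Examples 1--3, 5 and 6 approach all seven corners. In the second, Examples 1--5 approach the six corners (\ref{corners}) and the unbounded direction. Hence $(p,1)$ is interior to the cone generated by finitely many block vectors $\mathbf b_1,\dots,\mathbf b_r$. In the first case all these blocks are \ftf. In the second we include a block from Example 4.

Start with the cubic lattice, each cube being divided into six tetrahedra in the standard \ftf\ way. Let $\mathbf b_0$ be its vector of counts per cube. For a large integer $L$, the vector $L(p,1)-\mathbf b_0$ is also interior to the cone. So
\[
L(p,1)=\mathbf b_0+\sum_in_i\mathbf b_i,\qquad\text{with all }n_i>0 .
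\]
Independently in each cube, insert a bounded random number of copies of block $i$, with mean $n_i$. Insert them one after another, each in a free cell. Then translate the whole tessellation by a vector uniform in the unit cube.

The result is stationary, and it is ergodic because the cubes are independent and identically distributed. Its vector of intensities is $L(p,1)$, so $(x,y,w)=p$. It is \ftf\ in the first case and not in the second. If $p$ is rational, the $n_i$ can be chosen rational, and a periodic pattern of insertions achieves the same means. This completes the proof of Theorem 1. \eop

\section*{6. Concluding remarks}

The interval for $\PV$ in (\ref{main}) has non-empty interior whenever $\VE>4$ and $\EP>3$. So every such pair occurs without mixtures, and every such pair strictly below the curve (\ref{curve}) occurs for a \ftf\ tessellation. Apart from boundary points, this answers the question in Remark 3 of \cite{cw}.

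We have not decided which boundary points of the two regions are attained. Nor have we found the exact range of all seven parameters: (\ref{interior}) is a new necessary condition, and we do not claim that it completes the list.

For \ftf\ tessellations, the closure of the range is the whole cross-section of Bayer's cone. Examples 5 and 6 are not shown to lift to convex $4$-polytopes, so we make no claim about the fatness problem for polytopes.

\begin{thebibliography}{99}
\bibitem{bar} {\sc Barnette, D.} (1973). A proof of the lower bound conjecture for convex polytopes. \emph{Pacific J. Math.} \textbf{46}, 349--354.
\bibitem{bay} {\sc Bayer, M. M.} (1987). The extended $f$-vectors of $4$-polytopes. \emph{J. Combin. Theory Ser. A} \textbf{44}, 141--151.
\bibitem{bern} {\sc Bern, M.} (1995). Compatible tetrahedralizations. \emph{Fund. Inform.} \textbf{22}, 371--384.
\bibitem{cw} {\sc Cowan, R. and Weiss, V.} (2015). Constraints on the fundamental topological parameters of spatial tessellations. \emph{Math. Nachr.} \textbf{288}, 540--565. Numbering follows arXiv:1306.5862.
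\bibitem{ekz} {\sc Eppstein, D., Kuperberg, G. and Ziegler, G. M.} (2003). Fat $4$-polytopes and fatter $3$-spheres. In \emph{Discrete Geometry}, Dekker, 239--265.
\bibitem{gp} {\sc Goodman, J. E. and Pach, J.} (1988). Cell decomposition of polytopes by bending. \emph{Israel J. Math.} \textbf{64}, 129--138.
\bibitem{is} {\sc Izmestiev, I. and Schlenker, J.-M.} (2010). Infinitesimal rigidity of polyhedra with vertices in convex position. \emph{Pacific J. Math.} \textbf{248}, 171--190. arXiv:0711.1981.
\bibitem{kal} {\sc Kalai, G.} (1987). Rigidity and the lower bound theorem I. \emph{Invent. Math.} \textbf{88}, 125--151.
\bibitem{nwc} {\sc Nguyen, N. L., Weiss, V. and Cowan, R.} (2014). Column tessellations. arXiv:1402.4617.
\bibitem{pw} {\sc Paffenholz, A. and Werner, A.} (2006). Constructions for $4$-polytopes and the cone of flag vectors. \emph{Contemp. Math.} \textbf{423}, 283--303. arXiv:math/0511751.
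\bibitem{sw} {\sc Schneider, R. and Weil, W.} (2008). \emph{Stochastic and Integral Geometry}. Springer, Berlin.
\bibitem{sun} {\sc Sundar, R.} (1992). On the deque conjecture for the splay algorithm. \emph{Combinatorica} \textbf{12}, 95--124.
\bibitem{wc} {\sc Weiss, V. and Cowan, R.} (2011). Topological relationships in spatial tessellations. \emph{Adv. Appl. Prob.} \textbf{43}, 963--984.
\bibitem{wil} {\sc Wilber, R.} (1989). Lower bounds for accessing binary search trees with rotations. \emph{SIAM J. Comput.} \textbf{18}, 56--67.
\bibitem{z1} {\sc Ziegler, G. M.} (2002). Face numbers of $4$-polytopes and $3$-spheres. \emph{Proc. ICM Beijing}, Vol. III, 625--634. arXiv:math/0208073.
\bibitem{z2} {\sc Ziegler, G. M.} (2004). Projected products of polygons. \emph{Electron. Res. Announc. Amer. Math. Soc.} \textbf{10}, 122--134.
\bibitem{z3} {\sc Ziegler, G. M.} (2004). Convex polytopes: extremal constructions and $f$-vector shapes. arXiv:math/0411400.
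\end{thebibliography}
\end{document}
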